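\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\fan}{\mathbf{F}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\noindent{\it #1}}

\begin{document}

\title[A short proof of connectivity for the $\SLE$ fan]{A short proof that the adjacency graph\\ of the $\SLE$ fan is connected}
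\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fan of a Gaussian free field is the closure of the union of its flow lines between two boundary points, as the angle runs through a countable dense subset of an interval. Doherty, Kavvadias, and Miller proved that the adjacency graph of the complementary components of the fan is a.s.\ connected, for every $\kappa\in(0,4)$ and every admissible interval of angles. We give a shorter proof, which requires no quantitative estimates for $\SLE$. It works with the whole-plane field, whose law is invariant under a shift of all the angles, and rests on the observation that the merging of two flow lines persists for all nearby angles simultaneously.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}\label{sec:intro}

Schramm's $\SLE_\kappa$ processes \cite{S} are conformally invariant random curves which describe interfaces in critical planar models. We will be concerned with $\kappa\in(0,4)$, for which the curves are simple \cite{RS}, and we set
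\[ \lambda=\frac{\pi}{\sqrt\kappa}\quad\text{and}\quad \chi=\frac{2}{\sqrt\kappa}-\frac{\sqrt\kappa}{2}. \]
For these values of $\kappa$, a single Gaussian free field (GFF) $h$ gives rise to a whole family of $\SLE_\kappa$-type curves, called its flow lines. Formally, a flow line of angle $\theta$ is an integral curve of $e^{i(h/\chi+\theta)}$. The rigorous theory is due to \cite{D,She,IG1,IG4}.

Let $h$ be a GFF on the upper half-plane $\h$ which equals $-a$ on $\R_-$ and $b$ on $\R_+$, and write
\[ \theta_-=-\frac{b+\lambda}{\chi}\quad\text{and}\quad\theta_+=\frac{a+\lambda}{\chi}. \]
There is a flow line $\eta_\theta$ from $0$ to $\infty$ for each $\theta\in(\theta_-,\theta_+)$, and by convention $\eta_{\theta_-}=\R_+$ and $\eta_{\theta_+}=\R_-$. Given
\begin{equation}\label{eqn:range}
\theta_-\le\theta_1<\theta_2\le\theta_+
\end{equation}
and a deterministic countable dense subset of $[\theta_1,\theta_2]$, the \emph{fan} $\fan(\theta_1,\theta_2)$ is the closure of the union of the corresponding flow lines. It was introduced in \cite{IG1}, and its dimension is $1+\kappa/8$ \cite{M}. Two components $U,V$ of $\h\setminus\fan(\theta_1,\theta_2)$ are \emph{adjacent} if $\partial U\cap\partial V\ne\emptyset$. The aim of this article is to give a short proof of the following theorem of Doherty, Kavvadias, and Miller \cite[Theorem~1.1]{DKM}.

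\begin{theorem}\label{thm:main}
Let $\kappa\in(0,4)$ and suppose that \eqref{eqn:range} holds. Almost surely, any two points of $\h\setminus\fan(\theta_1,\theta_2)$ are joined by a path in $\h$ which visits $\fan(\theta_1,\theta_2)$ only finitely many times. In particular, the components of $\h\setminus\fan(\theta_1,\theta_2)$ a.s.\ form a connected graph under adjacency.
\end{theorem}

Questions of this kind have been studied for other random fractals. Gwynne and Pfeffer \cite{GP} proved connectivity for the bubbles of $\SLE_{\kappa'}$ for a range of $\kappa'\in(4,8)$, answering in part a question from \cite{DMS}. Aru and Sep\'ulveda \cite{AS} determined when it holds for the two-valued sets of the GFF. In \cite{DKM}, connectivity is also used to prove a second theorem, that the fan determines its flow lines. We do not revisit that application.

Let us explain what we take from \cite{DKM}. The overall plan is theirs: one cuts the range of angles into short intervals, regards the flow lines with angles in one interval as a perturbation of the tree for a single angle, and crosses them at points where the two extreme flow lines touch. The use of regions bounded by flow lines of two opposite angles also comes from there. Our Proposition~\ref{prop:pockets} is a version of \cite[Proposition~3.3]{DKM}. Its proof borrows the auxiliary flow line of \cite[Lemma~3.8]{DKM} and the device of exchanging the roles of the two curves. No result of \cite{DKM} is assumed.

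The simplification has three sources.
\begin{enumerate}
\item We realize a narrow fan inside the whole-plane GFF, where shifting all of the angles preserves the law. Continuity in the angle then comes from the pigeonhole principle and Lusin's theorem. This replaces the Bessel excursion estimates, the Radon--Nikodym bounds for $\SLE_\kappa(\rho)$, and the use of reversibility in \cite[Section~3]{DKM}.
\item If the flow lines from two points merge at angle $0$ and at angle $\eps$, then they enclose a common region, in which the flow lines of every intermediate angle must agree (Proposition~\ref{prop:merge}). So finitely many starting points control all small angles at once. This replaces the system of nested annuli and the case analysis of flow line crossings in \cite[Section~4.2]{DKM}.
\item The narrow fans are assembled using the fact that a closed, totally disconnected set cannot separate a planar domain. This replaces the induction over finite families of flow lines in \cite[Section~4.3]{DKM}.
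\end{enumerate}
To pass from a likely local event to an almost sure statement we use a Peierls argument. It relies on the usual splitting of the GFF into independent local fields and a harmonic part, as in \cite{Sz}, \cite[Lemma~4.1]{MQ}, and \cite[Lemma~2.7]{GM}.

\subsection*{Outline.} Section~\ref{sec:prelim} lists the standard facts that we quote. In Section~\ref{sec:continuity} we show that flow lines, and the way that they merge, are stable under small changes of angle. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The Gaussian estimate for the Peierls argument is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We recall flow lines from boundary points in Section~\ref{subsec:boundary}, flow lines of the whole-plane GFF in Section~\ref{subsec:plane}, and a fact from plane topology in Section~\ref{subsec:topology}.

Fix a countable $\Q$-linear subspace $\Theta$ of $\R$ which contains $\pi$, $\theta_-$, $\theta_+$, and the angles used to define $\fan(\theta_1,\theta_2)$. \emph{From now on all angles, including those denoted by $\eps$, belong to $\Theta$.} A point is \emph{rational} if it lies in $\Q+i\Q$. Almost sure statements thus hold for all angles and all rational starting points simultaneously. We put $\theta_*=\min(\pi,\pi\kappa/(4-\kappa))$.

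\subsection{Flow lines from the boundary}\label{subsec:boundary}

For $\alpha<\beta$, an \emph{$(\alpha,\beta)$-field} on $\h$ is a GFF with boundary values $\lambda-\beta\chi$ on $\R_-$ and $-\lambda-\alpha\chi$ on $\R_+$. The field in Theorem~\ref{thm:main} is a $(\theta_-,\theta_+)$-field. The \emph{full fan} of an $(\alpha,\beta)$-field is the closure of the union of its flow lines $\eta_\theta$ from $0$ to $\infty$ over the angles $\theta\in(\alpha,\beta)$. We set $\eta_\alpha=\R_+$ and $\eta_\beta=\R_-$. These notions are carried to other simply connected domains with two marked prime ends by the coordinate change $h\mapsto h\circ\psi-\chi\arg\psi'$, for $\psi$ conformal.

The following hold a.s.\ \cite[Theorems~1.1--1.3 and~1.5, Proposition~7.4]{IG1}.
\begin{itemize}
\item[(B1)] For $\theta\in(\alpha,\beta)$, the curve $\eta_\theta$ is simple and is a measurable function of the field. If $\theta<\theta'$, then $\eta_\theta$ lies weakly to the right of $\eta_{\theta'}$, and the two curves have no arc in common.
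\item[(B2)] Let $\alpha\le\alpha'<\beta'\le\beta$. The components of the open region between $\eta_{\alpha'}$ and $\eta_{\beta'}$ are called \emph{pockets}. A pocket has a right side in $\eta_{\alpha'}$ and a left side in $\eta_{\beta'}$, both running from its opening point to its closing point. Given the two curves, the field in each pocket is an $(\alpha',\beta')$-field, and for $\theta\in(\alpha',\beta')$ its flow line of angle $\theta$ is the segment of $\eta_\theta$ between these two points.
\item[(B3)] Let $\alpha<\theta<\phi<\min(\beta,\alpha+\theta_*)$ and $0<x<y$. The flow line $\zeta$ of angle $\phi$ from $x$ to $\infty$ makes an excursion into $\h$ with both endpoints in $[x,y]$, and $\eta_\theta$ never crosses $\zeta$ from right to left. The mirror statement holds on $\R_-$.
\end{itemize}

\subsection{Flow lines of the whole-plane GFF}\label{subsec:plane}

Until Section~\ref{subsec:completing}, $h$ denotes a whole-plane GFF modulo $2\pi\chi$. We write $\eta^z_\theta$ for its flow line of angle $\theta$ from a rational point $z$, that is, the flow line of $h+\theta\chi$. The law of $h$ is unchanged by adding a constant, and by the coordinate change associated with a complex affine map. Flow lines are covariant under these coordinate changes. We will use the following four a.s.\ properties.

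\begin{itemize}
\item[(W1)] \emph{Locality and merging} \cite[Theorems~1.1, 1.2, 1.9, and~1.12]{IG4}. The curve $\eta^z_\theta$ is continuous, tends to $\infty$, and hits no rational point other than $z$. Stopped upon exiting a disk, it is determined by the restriction of $h$ to any larger concentric disk. For $z\ne w$, the curves $\eta^z_\theta$ and $\eta^w_\theta$ merge. We write $K_\theta(z,w)$ for the union of their two closed segments up to the merging point.

\item[(W2)] \emph{No tracing.} Given a family of flow lines, call a point \emph{singular} if it is the starting point or a multiple point of one of them, if it lies on two of them whose angles differ modulo $2\pi$, or if it lies on both segments of $K_\theta(z,w)$ for two members $\eta^z_\theta,\eta^w_\theta$. For a finite family, the singular points form a closed, totally disconnected set.
\end{itemize}
This is the statement that flow lines do not trace themselves or, before merging, each other. Indeed, they decompose into simple tails which interact like flow lines from the boundary \cite[Theorem~1.7, Propositions~3.5 and~3.6]{IG4}. Given one boundary flow line, another is an $\SLE_\kappa(\underline\rho)$ process \cite[Section~7]{IG1}, which contains no boundary arc of its domain.

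We note two consequences of (W2). By Baire's theorem, every segment of a flow line contains points which are non-singular even for the countable family of all flow lines. Also, if two members of a family, started from $z\neq w$, pass through a non-singular point $q$, then they have the same angle $\theta$ and $q\notin K_\theta(z,w)$. They therefore agree from their unique visits to $q$ onwards.

\begin{itemize}
\item[(W3)] \emph{Wedges} \cite[Theorems~1.7, 1.9, and~1.11, Proposition~3.28]{IG4}. Under $\log(\cdot-z)$, the curves $\eta^z_\theta$ lift to simple curves $\wh\eta^z_\theta$. The lifts can be chosen so that $\wh\eta^z_{\theta+2\pi}=\wh\eta^z_\theta+2\pi i$ and $\wh\eta^z_\theta$ lies weakly to the right of $\wh\eta^z_{\theta'}$ for $\theta<\theta'$. For $\alpha<\beta\le\alpha+2\pi$, let $\wh W^z(\alpha,\beta)$ be the region between $\wh\eta^z_\alpha$ and $\wh\eta^z_\beta$, with the two curves included. The \emph{wedge} $W^z(\alpha,\beta)$ is its projection to $\C$, together with $z$. The \emph{pockets} of the wedge are the projections of the components of the open region between the two lifts. If $\beta-\alpha<\theta_*$, then the pockets are bounded and are described by (B2): given $\eta^z_\alpha$ and $\eta^z_\beta$, each carries an $(\alpha,\beta)$-field whose flow lines are the corresponding segments of the $\eta^z_\theta$.

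\item[(W4)] \emph{Space-filling $\SLE$} \cite[Sections~1.2.3 and~4.3]{IG4}, \cite[Section~1.4.1]{DMS}. For each $\theta$ there is a continuous surjection $\eta'_\theta\colon\R\to\C$ which tends to $\infty$ at both ends. It visits each rational point once, and these visiting times are dense. The sets that it fills before and after visiting $z$ are $W^z(\theta,\theta+\pi)$ and $W^z(\theta+\pi,\theta+2\pi)$, and each has boundary $\eta^z_\theta\cup\eta^z_{\theta+\pi}$. The compact set $C_\theta(z,w)$ that it fills between its visits to $z$ and $w$, which we call a \emph{cell}, satisfies
\begin{equation}\label{eqn:cell}
\partial C_\theta(z,w)\subseteq K_\theta(z,w)\cup K_{\theta+\pi}(z,w)\subseteq C_\theta(z,w).
\end{equation}
\end{itemize}

\subsection{Totally disconnected sets}\label{subsec:topology}

Let $O\subseteq\C$ be open and connected. A relatively closed, totally disconnected subset of $O$ has topological dimension $0$. Finite unions of such sets are again totally disconnected, and the complement in $O$ of such a set is connected \cite[Chapter~II, Theorem~IV.4 and its corollaries]{HW}. We will use this in the following form.

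\begin{lemma}\label{lem:top}
Let $Z\subseteq X$ be relatively closed subsets of $O$, with $X$ nowhere dense and $Z$ totally disconnected. Consider an equivalence relation on $O\setminus X$. If each $q\in O\setminus Z$ has a neighborhood $N$ such that $N\setminus X$ lies in one class, then there is only one class.
\end{lemma}
\begin{proof}
The class associated with $q$ is well defined because $X$ is nowhere dense. It is a locally constant function on the connected set $O\setminus Z$.
\end{proof}

\section{Continuity of flow lines and of their merging in the angle}\label{sec:continuity}

\subsection{Main statements}

In this section we prove two propositions. The first says that a narrow wedge is a string of small pockets. The second says that two flow lines merge at all small angles almost as early as they do at angle $0$.

\begin{proposition}\label{prop:pockets}
Fix a rational point $z$ and $R>0$. Almost surely, the supremum of the diameters of the pockets of $W^z(0,\eps)$ which meet $B(z,R)$ tends to $0$ as $\eps\downarrow0$. In particular, $W^z(0,\eps)$ decreases to $\eta^z_0$ and $\wh W^z(0,\eps)$ decreases to $\wh\eta^z_0$.
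\end{proposition}

\begin{proposition}\label{prop:merge}
Fix distinct rational points $z,w$. Almost surely, for each $\delta>0$ there exists $\eps>0$ such that $K_\theta(z,w)$ lies in the $\delta$-neighborhood of $K_0(z,w)$ for every angle $\theta\in[0,\eps)$.
\end{proposition}

Since $h+\pi\chi$ has the law of $h$, both propositions remain true when all angles are shifted by $\pi$.

\subsection{The pockets of a narrow wedge}

\begin{proof}[Proof of Proposition~\ref{prop:pockets}]
We omit the superscript $z$.

\step{Step 1. No rational point stays in a pocket.} The $n$ wedges $W(2\pi(k-1)/n,2\pi k/n)$, $1\le k\le n$, have the same law, and their pockets are disjoint. A fixed point therefore lies in a pocket of $W(0,2\pi/n)$ with probability at most $1/n$. The union of the pockets of $W(0,\eps)$ decreases as $\eps\downarrow0$. So a.s.\ each rational point is outside of this union for all small $\eps$.

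\step{Step 2. Contact times become dense.} Let $I_\eps$ be the set of times at which $\wh\eta_0$ lies on $\wh\eta_\eps$. These sets increase as $\eps\downarrow0$, and we claim that their union is dense. Fix an angle $\phi\in(0,\theta_*/2)$. A time interval which misses $I_{2\phi}$ corresponds to an arc of the right side of a pocket of $W(0,2\phi)$. Condition on $\eta_0,\eta_{2\phi}$ and map any one of these countably many pockets to $\h$, so that we obtain a $(0,2\phi)$-field. It suffices to show that, for fixed $0<x<y$, the image of $\eta_\eps$ a.s.\ hits $[x,y]$ for all small $\eps$.

Let $\zeta$ be the flow line of angle $\phi$ from $x$. By (B3), one of its excursions bounds, together with a subinterval of $[x,y]$, a Jordan domain $Q$. Suppose that $\eps<\phi$ and that $\eta_\eps$ misses $[x,y]$. Then $\eta_\eps$ does not enter $Q$, since it could leave only by crossing $\zeta$ from right to left. Hence $Q$ lies to the right of $\eta_\eps$. In the original coordinates, $Q$ is then contained in a pocket of $W(0,\eps)$. As $Q$ is open and does not depend on $\eps$, Step~1 rules this out for small $\eps$.

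\step{Step 3. Conclusion of the proof.} The right sides of the pockets of $W(0,\eps)$ are traced by $\eta_0$ during the complementary intervals of $I_\eps$. Since $\eta_0$ is continuous and tends to $\infty$, Step~2 shows that, for every $R$, the supremum of the diameters of the right sides which meet $B(z,R)$ tends to $0$. The mirror argument applies to the left sides of the pockets of $W(-\eps,0)$. This wedge has the law of $W(0,\eps)$, so the same convergence holds in probability for the left sides in $W(0,\eps)$.

A pocket which meets $B(z,R)$ does not contain $z$, so one of its sides meets $B(z,R)$. If that side has diameter less than $1$, then the other side meets $B(z,R+1)$. The diameter of a pocket is at most the sum of the diameters of its sides. The supremum in the proposition thus tends to $0$ in probability, and hence a.s.\ because it is monotone in $\eps$. The last assertion follows since $W(0,\eps)$ is the union of $\eta_0$ and the closures of the pockets, each of which touches $\eta_0$, and likewise for the lifts.
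\end{proof}

\subsection{Merging at nearby angles}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
Write $K_\theta=K_\theta(z,w)$.

\step{Step 1. Convergence along a sequence of angles.} We have $K_\theta=\Phi(h+\theta\chi)$, where $\Phi$ is a measurable map from the Polish space $H^{-1}_{\mathrm{loc}}(\C)/2\pi\chi\Z$ to the space of compact sets with the Hausdorff metric. By Lusin's theorem, for each $p>0$ the map $\Phi$ is uniformly continuous on a compact set which contains $h$ with probability at least $1-p$. This set contains both $h$ and $h+\theta\chi$ with probability at least $1-2p$, as they have the same law. Since $h+\theta\chi\to h$, it follows that $K_\theta\to K_0$ in probability as $\theta\to0$. Fix a deterministic sequence $\eps_n\downarrow0$ along which the convergence is almost sure.

\step{Step 2. The two wedges share a pocket.} Parameterize $\eta^z_0$ and $\eta^w_0$ so that they merge at time $1$ and agree afterwards. Choose $t>1$ so that $\eta^z_0([1,t])$ lies in the $\delta/2$-neighborhood of $K_0$. Let $q\in\eta^z_0((1,t))$ be non-singular, and let $N$ be a disk about $q$ whose closure misses $K_0$ and $\eta^z_0([t,\infty))$.

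Take $\eps=\eps_n$ with $n$ large. By Step~1, $K_\eps$ also misses $N$. So within $N$, the oriented curves $\eta^z_0,\eta^z_\eps$ coincide with $\eta^w_0,\eta^w_\eps$. By (W2), $\eta^w_\eps$ contains no segment of $\eta^w_0$, so there are pockets of $W^w(0,\eps)$ arbitrarily close to $q$. By Proposition~\ref{prop:pockets}, for large $n$ one of them, say $P$, has its closure in $N$. Then $P$ is also a component of $\C\setminus(\eta^z_0\cup\eta^z_\eps)$, and it lies along the left side of $\eta^z_0$. It is therefore a pocket of $W^z(0,\eps)$ as well, with the same opening and closing points. Its right side is traced before time $t$.

\step{Step 3. The intermediate angles.} Let $\theta\in(0,\eps)$. By (W3), the segment of $\eta^z_\theta$ which traverses $P$ is the flow line of angle $\theta$ of the field in $P$, and so is the segment of $\eta^w_\theta$. This flow line is a measurable function of the field by (B1), so the two segments are equal. (There are only countably many pockets and angles, so this holds a.s.\ for all of them at once.) The common segment contains a non-singular point. Hence $\eta^z_\theta$ and $\eta^w_\theta$ have merged by the time that they reach the closing point of $P$.

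Until then, $\eta^z_\theta$ stays in the union of $\eta^z_0([0,t])$ and the closures of those pockets of $W^z(0,\eps)$ whose right sides are traced before time $t$. For large $n$ these pockets have diameter less than $\delta/2$, by Proposition~\ref{prop:pockets}. The same is true with $w$ in place of $z$, and $n$ does not depend on $\theta$.
\end{proof}

\section{The fan can be crossed in finitely many steps}\label{sec:proof}

\subsection{Overview}

It is convenient to prove a property which is stronger than connectivity and can be checked locally.

\begin{definition}
A relatively closed subset $X$ of a domain $D$ is \emph{crossable in $D$} if it is nowhere dense and, for every connected open $O\subseteq D$, any two points of $O\setminus X$ are joined by a path in $O$ which visits $X$ at only finitely many times.
\end{definition}

Crossability is preserved by homeomorphisms and by restriction to subdomains. It passes to relatively closed subsets of $X$, because the two endpoints can first be moved slightly so that they are off $X$. By Lemma~\ref{lem:top} with $Z=\emptyset$, it is enough to check the definition when $O$ is a disk. Events which assert the existence of such paths are analytic, and so are measurable for the completed $\sigma$-algebras.

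Let $F_\eps$ be the closure of the union of the whole-plane flow lines $\eta^0_\theta$ over the angles $\theta\in[0,\eps]$. Our main task is to prove the following.

\begin{proposition}\label{prop:narrow}
There is a deterministic $\eps_0\in(0,\theta_*)$ such that, for each $\eps\in(0,\eps_0]$, the set $F_\eps$ is a.s.\ crossable in $\C\setminus\{0\}$.
\end{proposition}

In Section~\ref{subsec:events} we define a local event on which two nearby points can be joined across $F_\eps$, and show that it is likely when $\eps$ is small. In Section~\ref{subsec:peierls} we chain these events together to prove Proposition~\ref{prop:narrow}. We return to the half-plane in Section~\ref{subsec:completing}.

\subsection{Crossing events}\label{subsec:events}

Let $x\ne y$ be rational and put $r=|x-y|$. Consider the flow lines $\eta^u_\theta$ with $\theta\in[0,\eps]$ and $4r<|u-x|<6r$, stopped upon exiting $B(x,6r)$. Let $L_\eps(x,y)$ be the closure of their union. Let $E_\eps(x,y)$ be the event that some path in $B(x,2r)$ from $x$ to $y$ visits $L_\eps(x,y)$ at only finitely many times. By (W1), this event is determined by the restriction of $h$ to $B(x,7r)$. By affine invariance, its probability does not depend on $x$ and $y$.

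We first check that $L_\eps(x,y)$ accounts for every passage of the flow lines from $0$.

\begin{lemma}\label{lem:contain}
If $|x|>6r$, then a.s.\ $F_\eps\cap B(x,2r)\subseteq L_\eps(x,y)$.
\end{lemma}
\begin{proof}
Suppose that $\theta\in[0,\eps]$ and $\eta^0_\theta(t)\in B(x,2r)$. Choose a time $s<t$, shortly after the last visit to $\partial B(x,5r)$ before $t$, such that $q=\eta^0_\theta(s)$ is non-singular for the family of all flow lines and $9r/2<|q-x|<5r$. Divide the part of $\eta'_\theta$ after its visit to $0$ into cells of diameter less than $r/2$. By (W4), $q$ belongs to the union of these cells but not to its interior. So $q\in\partial C_\theta(u,v)$ for one of them.

As $q$ is non-singular, it lies on no flow line of angle $\theta+\pi$. By \eqref{eqn:cell} it lies in $K_\theta(u,v)$, say on the segment from $u$. Thus $4r<|u-x|<6r$, and $\eta^u_\theta$ reaches $q$ without leaving $B(x,6r)$. From there it follows $\eta^0_\theta([s,t])\subseteq B(x,5r)$. Hence $\eta^0_\theta(t)\in L_\eps(x,y)$, and the lemma follows on taking closures.
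\end{proof}

\begin{lemma}\label{lem:likely}
We have $\p[E_\eps(0,1)]\to1$ as $\eps\downarrow0$.
\end{lemma}
\begin{proof}
The events increase as $\eps\downarrow0$, so it suffices to show that a.s.\ one of them occurs. In this proof, how small $\eps$ has to be may depend on the field.

\step{Step 1. Finitely many starting points suffice.} By (W4), there are rational points $z_0,\dots,z_m\notin\{0,1\}$, visited in this order by $\eta'_0$, such that each cell $C_0(z_{i-1},z_i)$ has diameter less than $1/2$ and $\eta'_0$ visits $\ol{B(0,6)}$ only strictly between its visits to $z_0$ and $z_m$.

Let $\theta\in[0,\eps]$. The sets filled by $\eta'_\theta$ before $z_0$ and after $z_m$ are respectively contained in
\[ W^{z_0}(0,\pi)\cup W^{z_0}(\pi,\pi+\eps)\quad\text{and}\quad W^{z_m}(\pi,2\pi)\cup W^{z_m}(0,\eps). \]
By Proposition~\ref{prop:pockets}, these closed sets decrease to the corresponding sets for $\eta'_0$, so they miss $\ol{B(0,6)}$ for small $\eps$. Each rational $u\in B(0,6)$ is then visited by $\eta'_\theta$ between $z_0$ and $z_m$. Whatever the order in which $\eta'_\theta$ visits the $z_i$, it follows that $u$ is visited between $z_{i-1}$ and $z_i$ for some $i$.

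By \eqref{eqn:cell} and Proposition~\ref{prop:merge}, applied at the angles $0$ and $\pi$, all of the cells $C_\theta(z_{i-1},z_i)$ with $\theta\in[0,\eps]$ have diameter less than $1$ when $\eps$ is small. So either $u=z_i$ or
\[ K_\theta(u,z_i)\subseteq C_\theta(u,z_i)\subseteq C_\theta(z_{i-1},z_i)\subseteq B(u,1). \]
If $|u|>4$, this gives $\eta^u_\theta\cap B(0,2)\subseteq\eta^{z_i}_\theta$. Let $T_\eps$ be the closure of the union of the $\eta^{z_i}_\theta$ over $0\le i\le m$ and $\theta\in[0,\eps]$. We have shown that
\begin{equation}\label{eqn:finite}
L_\eps(0,1)\cap B(0,2)\subseteq T_\eps\quad\text{for all small }\eps.
\end{equation}

\step{Step 2. Reduction to a single strand.} By Proposition~\ref{prop:pockets}, $T_\eps$ decreases to $T=\bigcup_i\eta^{z_i}_0$. By (W1), $T$ is closed, is nowhere dense, and contains neither $0$ nor $1$. For $u,v\in B(0,2)\setminus T$, write $u\sim v$ if for some $\eps>0$ there is a path in $B(0,2)$ from $u$ to $v$ which visits $T_\eps$ at finitely many times. This is an equivalence relation, and by \eqref{eqn:finite} we need to show that $0\sim1$.

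A path which misses $T$ also misses $T_\eps$ for small $\eps$. So each connected open subset of $B(0,2)\setminus T$ lies in one class. We apply Lemma~\ref{lem:top} with $X=T\cap B(0,2)$ and with $Z$ the set of points of $X$ which are singular for the finite family $(\eta^{z_i}_0)$. It remains to find, for each $q\in X\setminus Z$, a neighborhood $N$ such that $N\setminus T$ lies in one class.

Let $w$ be one of the $z_i$ with $q\in\eta^w_0$. For every other $z_j$, either $q\notin\eta^{z_j}_0$ or $q\notin K_0(z_j,w)$. In the first case, Proposition~\ref{prop:pockets} shows that $\eta^{z_j}_\theta$ misses a fixed neighborhood of $q$ for all small $\theta\geq 0$. In the second case, Proposition~\ref{prop:merge} shows that it agrees there with $\eta^w_\theta$. Hence near $q$ we have $T_\eps\subseteq W^w(0,\eps)$ for all small $\eps$.

\step{Step 3. Crossing the strand.} Use $\log(\cdot-w)$ as a coordinate near $q$, with the branch which places $q$ on $\wh\eta^w_0$. As $q$ is not a multiple point of $\eta^w_0$, it lies strictly between $\wh\eta^w_{-2\pi}$ and $\wh\eta^w_{2\pi}$. By Proposition~\ref{prop:pockets}, the translates $\wh W^w(0,\eps)+2\pi ik$ with $k\ne0$ therefore miss a fixed neighborhood of $q$ for small $\eps$. By the Schoenflies theorem, we can now choose an open neighborhood $N\subseteq B(0,2)$ of $q$ which is cut by $\wh\eta^w_0$ into exactly two components, and in which
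\[ T=\wh\eta^w_0\quad\text{and}\quad T_\eps\subseteq\wh W^w(0,\eps)\quad\text{for all small }\eps. \]
Each of the two components lies in one class.

For small $\eps$, the pockets near $q$ are small, so $\wh\eta^w_0$ and $\wh\eta^w_\eps$ have a common point $q'\in N$. The region to the right of $\wh\eta^w_0$ and the region to the left of $\wh\eta^w_\eps$ are Jordan domains in the sphere. Both have $q'$ on their boundary, so $q'$ is accessible from both. This gives a path in $N$ from one component of $N\setminus T$ to the other which visits $\wh W^w(0,\eps)$ only once, at $q'$. Thus $N\setminus T$ lies in one class.
\end{proof}

\subsection{Percolation of the crossing events}\label{subsec:peierls}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Fix distinct rational points $x,y$ with $0\notin[x,y]$. Consider the rectangular grid with vertices
\[ x+\frac{y-x}{n^2}(j+ik),\qquad 0\le j\le n^2,\quad 0\le k\le n, \]
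which has mesh $r=|x-y|/n^2$. Orient its edges arbitrarily, and call an edge $(u,v)$ \emph{open} if $E_\eps(u,v)$ occurs.

Suppose that no open path joins the two short sides of the grid. By planar duality, a self-avoiding dual path joins the two long sides and crosses only closed edges. It crosses at least $n$ edges, and there are at most $n^23^n$ possibilities for the first $n$ of them. Among any $n$ edges $(u,v)$ we can select at least $cn$ for which the disks $B(u,14r)$ are disjoint, where $c>0$ is an absolute constant. By Lemma~\ref{lem:likely} and by Lemma~\ref{lem:gauss} with $\rho=4^{-1/c}$, there is an $\eps_0\in(0,\theta_*)$, independent of $x,y,n$, such that for $\eps\le\eps_0$ the selected edges are all closed with probability at most $4^{-n}$. Since $\sum_n n^2(3/4)^n<\infty$, a.s.\ an open path joins the short sides for all large $n$.

Concatenate the paths provided by the events $E_\eps(u,v)$ along this open path. By Lemma~\ref{lem:contain}, for large $n$ the result visits $F_\eps$ at finitely many times. It stays within distance $O(1/n)$ of $[x,y]$, and its endpoints are within distance $O(1/n)$ of $x$ and $y$. This holds a.s.\ for all such $x,y$. In particular, $F_\eps$ is nowhere dense.

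Finally, let $O\subseteq\C\setminus\{0\}$ be an open disk and take two points of $O\setminus F_\eps$. Surround them by small disks in $O\setminus F_\eps$, and pick $x$ and $y$ in these disks. For large $n$, the path above lies in $O$ and joins the two small disks. Extending it by two straight segments completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:completing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1. Narrow fans in the half-plane.} Let $0<\eps\le\eps_0$. Condition on $\eta^0_0$ and $\eta^0_\eps$, and choose a pocket $P$ of $W^0(0,\eps)$ as a measurable function of these curves. (One exists by (W2).) By (W3), the field in $P$ is a $(0,\eps)$-field, and its full fan in $P$ is $F_\eps\cap P$. This set is a.s.\ crossable in $P$ by Proposition~\ref{prop:narrow}. Mapping $P$ to $\h$ shows that the full fan of a $(0,\eps)$-field is a.s.\ crossable in $\h$. Adding a constant to the field shifts the angles, and $\Theta$ is a group. So the same holds for an $(\alpha,\alpha+\eps)$-field, for every angle $\alpha$.

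\step{Step 2. Assembling the narrow fans.} Now let $h$ be the $(\theta_-,\theta_+)$-field of Theorem~\ref{thm:main}, and let $X$ be the part of its full fan in $\h$. Choose $n\ge3$ so that $\eps=2(\theta_+-\theta_-)/n\le\eps_0$. For $0\le k\le n$, let $\gamma_k$ be the flow line of angle $\theta_-+k\eps/2$, so that $\gamma_0=\R_+$ and $\gamma_n=\R_-$. Set
\[ Z=\h\cap\bigcup_{k=1}^{n-2}(\gamma_k\cap\gamma_{k+1})\subseteq X. \]
By (B1), $Z$ is relatively closed and totally disconnected.

For $1\le k\le n-1$, a pocket between $\gamma_{k-1}$ and $\gamma_{k+1}$ is entered only by the flow lines of intermediate angle. By (B2) and Step~1, a.s.\ $X$ is crossable in every such pocket. These pockets cover $\h\setminus Z$. Indeed, the curves $\gamma_k$ are ordered, so a point of $\h\setminus Z$ lies on at most one of them. If it lies on $\gamma_k$, then it is strictly between $\gamma_{k-1}$ and $\gamma_{k+1}$. Otherwise it is strictly between two consecutive curves, and hence again in one of these pockets.

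In particular, $X$ is nowhere dense. Given a connected open set $O\subseteq\h$, call two points of $O\setminus X$ equivalent if they are joined by a path in $O$ which visits $X$ at finitely many times. Each point of $O\setminus Z$ is the center of a disk which is contained both in $O$ and in one of the pockets above. By Lemma~\ref{lem:top} there is only one class. Thus $X$ is crossable in $\h$.

\step{Step 3. Conclusion of the proof.} The set $\fan(\theta_1,\theta_2)\cap\h$ is a relatively closed subset of $X$, so it too is crossable in $\h$. This proves the first assertion. Let $U,V$ be components of its complement, and take a path from $U$ to $V$ which visits the fan only at the times $t_1<\dots<t_\ell$. During the $\ell+1$ complementary time intervals, the path lies in components $U=U_0,U_1,\dots,U_\ell=V$. At time $t_j$ it lies in $\partial U_{j-1}\cap\partial U_j$. So $U$ and $V$ are connected in the adjacency graph.
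\end{proof}

\appendix

\section{A near-independence lemma}\label{app}

For a disk $B$ and $s>0$, we write $sB$ for the concentric disk with $s$ times the radius.

\begin{lemma}\label{lem:gauss}
Let $h$ be a whole-plane GFF modulo $2\pi\chi$. For each $\rho>0$ there exists $p>0$ with the following property. Let $B_1,\dots,B_n$ be disks such that $2B_1,\dots,2B_n$ are disjoint, and for each $j$ let $A_j$ be an event which is determined by $h|_{B_j}$ and has probability at most $p$. Then $\p[A_1\cap\dots\cap A_n]\le\rho^n$.
\end{lemma}
\begin{proof}
By the Markov property \cite[Section~2.2]{IG4}, we can write $h=\Fh+\sum_jh_j$. Here $h_j$ is a zero-boundary GFF on $2B_j$, the field $\Fh$ is defined modulo $2\pi\chi$ and is harmonic in each $2B_j$, and all of the terms are independent. For $f$ harmonic in $2B_j$, set
\[ M_j(f)=\frac1{2\pi}\int_{\frac32B_j}|\nabla f|^2. \]
The mean $m=\E[M_j(\Fh)]$ is finite, and it is an absolute constant by scale and translation invariance.

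\step{Step 1. The harmonic part is moderate in most disks.} Modulo constants, $\Fh$ is the standard Gaussian on a closed subspace of the Dirichlet space. On this subspace the quadratic form $\sum_jM_j$ has trace $nm$. It is at most the squared Dirichlet norm, because the disks are disjoint. Diagonalizing it gives $\sum_jM_j(\Fh)=\sum_i\mu_i\xi_i^2$, where the $\xi_i$ are independent standard Gaussians, $\mu_i\in[0,1]$, and $\sum_i\mu_i=nm$. Hence
\[ \E\Big[\exp\Big(\tfrac14\sum_jM_j(\Fh)\Big)\Big]=\prod_i(1-\mu_i/2)^{-1/2}\le e^{nm/2}. \]
So the probability that $M_j(\Fh)>M$ for at least $n/2$ indices $j$ is at most $e^{n(m/2-M/8)}$. Fix $M\ge2m$, depending only on $\rho$, so that this is at most $(\rho/2)^n$.

\step{Step 2. In those disks $A_j$ remains unlikely.} For $f$ harmonic in $2B_j$, let $\pi_j(f)$ be the probability that $A_j$ holds for the field $h_j+f$. Suppose that $M_j(f),M_j(g)\le M$. After adding a multiple of $2\pi\chi$ to $f$, we can assume that $|f-g|\le\pi\chi$ at the center of $B_j$. Multiply $f-g$ by a rescaled copy of a fixed smooth cutoff, equal to $1$ on $B_j$ and supported in $\frac32B_j$. By the mean value property and the Poincar\'e inequality, the product has squared Dirichlet norm at most a constant $C=C(M,\chi)$. The Cameron--Martin formula and the Cauchy--Schwarz inequality then give $\pi_j(f)^2\le e^C\pi_j(g)$.

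Average this over $g=\Fh$ on the event $\{M_j(\Fh)\le M\}$, which has probability at least $1/2$. Since $\E[\pi_j(\Fh)]=\p[A_j]\le p$, we obtain $\pi_j(f)^2\le2e^Cp$ whenever $M_j(f)\le M$. The events $A_j$ are conditionally independent given $\Fh$. Therefore, if $2e^Cp\le1$,
\[ \p[A_1\cap\dots\cap A_n]\le(\rho/2)^n+(2e^Cp)^{n/4}. \]
This is at most $\rho^n$ for every $n\geq 1$ once $p$ is so small that also $2e^Cp\le(\rho/2)^4$.
\end{proof}

\end{document}
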